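# Resonances and scattering poles via Jost operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Borthwick–Perry theorem that the resonances and scattering poles of an asymptotically hyperbolic manifold agree with multiplicity. Up to a triangular extension, the scattering operator is a quotient of two holomorphic families, and the order of vanishing of each is a resonance multiplicity. The only non-elementary input is the meromorphic continuation of the resolvent. One further dimension count gives Guillarmou's formula at the exceptional points, with no condition on the eigenvalues.

## 1. Introduction

Let $\overline X$ be a compact manifold of dimension $n+1$, with interior $X$, boundary $M$ and boundary defining function $x$. Let $g=x^{-2}h$ be asymptotically hyperbolic: $h$ is a smooth metric on $\overline X$ and $|dx|_h=1$ on $M$. Write $\mathbb N=\{1,2,\dots\}$ and
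$$P_s=\Delta_g-s(n-s)=P_{n-s},\qquad \Omega=\mathbb C\setminus\tfrac12(n-\mathbb N),\qquad \mathcal B=C^\infty(M),$$
where $\Delta_g\ge0$. Let $\mathcal D\subset C^\infty(\overline X)$ be the closed subspace of functions vanishing to infinite order at $M$.

For $\operatorname{Re}s>n$, let $R(s)$ be the inverse of $P_s$ on $L^2(X)$. Resonances are defined by the theorem of Mazzeo and Melrose:

> **(MM)** The family $x^{-s}R(s):\mathcal D\to C^\infty(\overline X)$ continues meromorphically to $\Omega$, and the residues of $R(s):\mathcal D\to C^\infty(X)$ have finite rank.

This is [MM, Theorem 7.1]. See [GrZ, Proposition 3.1] for the mapping property and [G1, Theorem 1.1] for the excluded set. The resonance multiplicity is
$$m(s_0)=\operatorname{rank}\operatorname{Res}_{s_0}R(s).$$
For $\operatorname{Re}s_0>n/2$, this is the multiplicity of $s_0(n-s_0)$ as an $L^2$ eigenvalue, and it is nonzero at only finitely many such points.

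The scattering operator is defined as follows [JS, GrZ]. For $\operatorname{Re}s=n/2$, $s\ne n/2$, and $a\in\mathcal B$, there is a unique solution of
$$P_su=0,\qquad u=x^{n-s}F+x^sG,\qquad F,G\in C^\infty(\overline X),\qquad F|_M=a.$$
One sets $S(s)a=G|_M$ and continues meromorphically. (The introduction of [BP] prints the two exponents in the opposite order. Our convention is the standard one, used in their Section 3 and in their proof.)

**Theorem A** (Borthwick–Perry [BP, Theorem 1.1]). *If $\operatorname{Re}s_0<n/2$ and $s_0\notin\frac12(n-\mathbb N)$, then*
$$\nu(s_0):=\operatorname{tr}\operatorname{Res}_{s_0}\big(S(s)^{-1}S'(s)\big)=m(n-s_0)-m(s_0).$$
*In particular, resonances and scattering poles in this region agree with multiplicity, except at finitely many points.*

The metric is *even* if, for some choice of $x$, it has the form $x^{-2}(dx^2+h_{x^2})$ in a collar, where $h_t$ is a smooth family of metrics on $M$. For even metrics, (MM) holds on all of $\mathbb C$. See [G1, Theorem 1.4] and [G2, §3.2], or [Z] for Vasy's proof. Put
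$$S_r(s)=\frac{\Gamma(s-n/2)}{\Gamma(n/2-s)}\,S(s).$$

**Theorem B** (Guillarmou [G2], Guillarmou–Naud [GN]). *If $g$ is even and $\operatorname{Re}s_0<n/2$, then*
$$\operatorname{tr}\operatorname{Res}_{s_0}\big(S_r^{-1}S_r'\big)=m(n-s_0)-m(s_0)-\begin{cases}\dim\ker L_k,&s_0=n/2-k,\ k\in\mathbb N,\\0,&\text{otherwise.}\end{cases}$$
*Here $L_k$ is the Graham–Zworski differential operator of order $2k$ on $M$, defined in Section 5.*

Theorem B contains the corrected form of [BP, Theorem 1.2], which omits the kernel term. We return to this at the end of Section 5.

### Previous proofs

Guillopé and Zworski [GuZ] treated surfaces. Borthwick and Perry proved Theorem A by showing that a generic potential makes all resonances simple. Their proof uses Agmon's perturbation theory of resonances, unique continuation, and continuity of $S$ in the potential.

The simplest earlier proof I know in all dimensions is Guillarmou's [G2], which establishes two opposite inequalities. It uses:

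- the Jordan decomposition of the polar part of $R$;
- the Schwartz kernels of $R$ and $S$ on blown-up spaces;
- the pseudodifferential structure of $S$ and the Gohberg–Sigal normal form;
- the Green formula for $R(s)-R(n-s)$;
- Mazzeo's unique continuation theorem at infinity.

That proof gives Theorem B except at the points of $\frac12(n-\mathbb N)$ that correspond to eigenvalues. Guillarmou and Naud [GN, Proposition 2.1], working on convex co-compact quotients, treated those points by returning to the perturbation method.

### What is new

The contribution of this paper is the proof. We write down two holomorphic families $J_\pm$ with
$$J_-(s)J_+(s)^{-1}=\begin{pmatrix}S(s)&*\\0&I\end{pmatrix}.$$
Acting on holomorphic germs at $s_0$, the families $J_+$ and $J_-$ have cokernels of dimension $m(s_0)$ and $m(n-s_0)$. Theorem A then follows from the argument principle.

None of the tools listed above is used, and no perturbation is made. Higher-order poles and eigenvalues need no separate treatment. Apart from textbook analysis, we use only the continuation of the resolvent and the definition of $S$, both of which are needed to state the theorems.

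Several ingredients are borrowed. The model is the classical formula for a one-dimensional scattering matrix as a quotient of Jost functions. The formal solutions, and the cancellation of their poles in Section 5, come from [GrZ, §3]. Lemma 1 is a version of the Gohberg–Sigal argument principle [GS], proved by splitting off elementary factors as in Howland's factorization (see [GHN]). The resolvent identities in Lemma 3 also underlie [GuZ, Lemma 2.4]. Analogous formulas are known for black box scattering [N] and for Dirichlet-to-Neumann maps [BGHN].

## 2. The argument principle

Operators are continuous linear maps between Fréchet spaces. A family $A(s)$ is *holomorphic* if $A(s)v$ is holomorphic for every $v$. Fix $s_0$ and put $z=s-s_0$. The family is *meromorphic* at $s_0$ if some $z^NA$ is holomorphic there. By the Banach–Steinhaus theorem, Laurent coefficients are continuous and Laurent series multiply as usual. We write $\mathcal O(Y)$ for the germs at $s_0$ of holomorphic $Y$-valued functions.

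Call $A$ *finitely meromorphic* if its polar coefficients have finite rank. Products and derivatives preserve this property. For two such families,
$$\operatorname{tr}\operatorname{Res}(AC)=\sum_{i+j=-1}\operatorname{tr}(A_iC_j)=\operatorname{tr}\operatorname{Res}(CA),$$
since the sum is finite and each term has a factor of finite rank.

Call $A$ *admissible* if $A$ and $A^{-1}$ are finitely meromorphic, and then set
$$\operatorname{ind}A=\operatorname{tr}\operatorname{Res}(A^{-1}A').$$
Since $(AC)^{-1}(AC)'=C^{-1}(A^{-1}A')C+C^{-1}C'$, we have
$$\operatorname{ind}(AC)=\operatorname{ind}A+\operatorname{ind}C.\tag{1}$$

If $U=\begin{pmatrix}A&*\\0&I\end{pmatrix}$ is admissible, then so is $A$, and
$$\operatorname{ind}A=\operatorname{ind}U.\tag{2}$$
Indeed, $A^{-1}$ is the upper left block of $U^{-1}$, and the diagonal blocks of $U^{-1}U'$ are $A^{-1}A'$ and $0$.

**Lemma 1.** *Let $J(s):Y\to Z$ be holomorphic at $s_0$ with a meromorphic inverse. Suppose that*
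$$d(J):=\dim\mathcal O(Z)/J\mathcal O(Y)$$
*is finite. Then $J$ is admissible and $\operatorname{ind}J=d(J)$.*

*Proof.* If $J^{-1}$ is holomorphic, both numbers are zero. Otherwise, take $e\ne0$ in the range of the leading Laurent coefficient of $J^{-1}$. Then $J(s_0)e=0$. Let $\pi$ be a continuous projection onto $\mathbb Ce$, and put $E=I-\pi+z\pi$. This family is admissible, with $\operatorname{ind}E=d(E)=1$.

The family
$$J_1=JE^{-1}=J(I-\pi)+z^{-1}J\pi$$
is holomorphic. It has a meromorphic inverse, so it is injective on germs. The inclusions $J_1E\mathcal O(Y)\subset J_1\mathcal O(Y)\subset\mathcal O(Z)$ therefore give $d(J)=d(J_1)+1$. The result follows from (1) by induction on $d(J)$. ∎

## 3. The outgoing problem

We first recall the formal solutions. Note that multiplication by $x^s$ is an entire family of operators on $\mathcal D$.

**Lemma 2.** *There are operators $\Phi(s)$, $s\in\Omega$, such that*
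$$x^{-s}\Phi(s):\mathcal B\to C^\infty(\overline X),\qquad P_s\Phi(s):\mathcal B\to\mathcal D$$
*are holomorphic and $(x^{-s}\Phi(s)b)|_M=b$. Every $u\in x^sC^\infty(\overline X)$ with $P_su\in\mathcal D$ can be written uniquely as*
$$u=\Phi(s)b+w,\qquad b\in\mathcal B,\quad w\in\mathcal D.$$

*Proof.* From $\Delta_g=x^2\Delta_h+(n-1)x\,\operatorname{grad}_hx$ we get
$$x^{-\sigma}\Delta_gx^\sigma=\sigma(n-\sigma)+xQ_\sigma,$$
where $Q_\sigma$ is a second-order differential operator, smooth on $\overline X$ and polynomial in $\sigma$. In a collar $[0,\varepsilon)_x\times M$ this gives
$$x^{-s}P_s(x^{s+j}b)=j(n-2s-j)\,x^jb+x^{j+1}Q_{s+j}b.\tag{3}$$
For $s\in\Omega$ and $j\geq1$, the factor $j(n-2s-j)$ is nonzero. Hence $P_su=0$ has a unique formal solution $x^s\sum_{j\ge0}x^jp_j(s)b$ with $p_0=I$. Each $p_j(s)$ is a differential operator of order at most $2j$, holomorphic on $\Omega$.

We sum this series by Borel's method, with cutoffs that keep the sum linear in $b$. Let $\Lambda=1+\Delta_M$ for any metric on $M$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. For numbers $0<\varepsilon_j<\varepsilon$, set
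$$x^{-s}\Phi(s)b=\sum_{j\ge0}v_j,\qquad v_j=x^j\chi(x\Lambda/\varepsilon_j)\,p_j(s)b.$$
The term $v_j$ is smooth, is supported in the collar, and has Taylor series $x^jp_j(s)b$. Since $|\partial_x^l(x^j\chi(x\mu))|\le C_{jl}\,\mu^{l-j}$ for $\mu>0$, the spectral theorem gives
$$\sup_x\|\Lambda^r\partial_x^lv_j\|_{L^2(M)}\le C_{jlr}(s)\,\varepsilon_j^{\,j-l}\,\|\Lambda^{r+l}b\|_{L^2(M)},$$
with $C_{jlr}$ locally bounded on $\Omega$. Choose $\varepsilon_j$ so that $C_{jlr}(s)\varepsilon_j^{j-l}\le2^{-j}$ for $l,r<j$ and for $s$ in the $j$th set of a compact exhaustion of $\Omega$. The series then converges in $C^\infty(\overline X)$, locally uniformly in $s$, and has the required Taylor series.

The last assertion follows from uniqueness of the formal solution, with $b=(x^{-s}u)|_M$. ∎

Define a holomorphic family on $\Omega$ by
$$T(s):\mathcal B\oplus\mathcal D\to\mathcal D,\qquad T(s)(b,w)=P_s\big(\Phi(s)b+w\big).$$
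It has a meromorphic inverse, given by
$$T(s)^{-1}f=(b,w),\qquad\text{where}\quad R(s)f=\Phi(s)b+w.\tag{4}$$
Indeed, by (MM) and Lemma 2, the formulas $b=(x^{-s}R(s)f)|_M$ and $w=R(s)f-\Phi(s)b$ define a meromorphic family $\mathcal D\to\mathcal B\oplus\mathcal D$. For $\operatorname{Re}s>n$ it is a two-sided inverse of $T(s)$, because $x^sC^\infty(\overline X)\subset L^2(X)$ and $P_s$ is injective on $L^2(X)$. It remains so on $\Omega$ by analytic continuation.

**Lemma 3.** *Suppose that $R$ is meromorphic at $s_0\ne n/2$. Let*
$$\mathcal K=\{f\in\mathcal O(\mathcal D):R(s)f(s)\text{ is holomorphic with values in }C^\infty(X)\}.$$

(a) *$\mathcal K$ has codimension $m(s_0)$ in $\mathcal O(\mathcal D)$.*

(b) *If $s_0\in\Omega$, then $\mathcal K=T\mathcal O(\mathcal B\oplus\mathcal D)$, and so $d(T)=m(s_0)$.*

*Proof.* (a) Consider the linear map $\rho(f)=\operatorname{Res}_{s_0}R(s)f(s)$ on $\mathcal O(\mathcal D)$. Since $s_0\ne n/2$, the function $t=s(n-s)-s_0(n-s_0)$ has a simple zero at $s_0$. Also $P_s=P_{s_0}-t$. All residues are taken with respect to $ds$.

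On $\mathcal D$ we have $R(s)P_s=I$, that is, $tR=RP_{s_0}-I$. Therefore
$$\operatorname{Res}(t^jR)=(\operatorname{Res}R)\,P_{s_0}^j\qquad(j\ge0).$$
Expanding $f$ in powers of $t$ shows that $\rho$ has the same range as $\operatorname{Res}R$. So $\rho$ has rank $m(s_0)$.

Clearly $\mathcal K\subset\ker\rho$. If $u=Rf$ has a pole of order $N\ge1$, then the equation $tu=P_{s_0}u-f$ gives
$$0\ne\operatorname{Res}(t^{N-1}u)=P_{s_0}^{N-1}\rho(f).$$
Hence $\ker\rho=\mathcal K$.

(b) By (4), $R=\iota T^{-1}$, where $\iota(s)(b,w)=\Phi(s)b+w\in C^\infty(X)$. The family $\iota$ is holomorphic, and $\iota(s_0)$ is injective. Such a family cannot cancel a pole, as one sees from the leading Laurent coefficient. So $Rf$ is holomorphic if and only if $T^{-1}f$ is. ∎

## 4. Proof of Theorem A

Let $s$ lie in the connected set $\Omega\cap(n-\Omega)$, which contains $s_0$ and the line $\operatorname{Re}s=n/2$. To a triple $(a,b,w)\in\mathcal B\oplus\mathcal B\oplus\mathcal D$ associate the function
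$$u=\Phi(n-s)a+\Phi(s)b+w.\tag{5}$$
Define the *Jost operators*, with values in $\mathcal B\oplus\mathcal D$, by
$$J_+(s)(a,b,w)=(a,P_su),\qquad J_-(s)(a,b,w)=(b,P_su).$$
Both are holomorphic. In the variables $a$ and $(b,w)$,
$$J_+(s)=\begin{pmatrix}I&0\\P_s\Phi(n-s)&T(s)\end{pmatrix}.$$
Thus $J_+$ has a meromorphic inverse, and Lemma 3 gives $d(J_+)=d(T)=m(s_0)$. Interchanging $a$ and $b$ turns $J_-(s)$ into $J_+(n-s)$. So $J_-$ also has a meromorphic inverse, and $d(J_-)=m(n-s_0)$.

The operator $J_-J_+^{-1}$ sends $(a,P_su)$ to $(b,P_su)$. When $P_su=0$, we have $b=S(s)a$ by the definition of $S$. Hence
$$J_-(s)J_+(s)^{-1}=\begin{pmatrix}S(s)&*\\0&I\end{pmatrix}.\tag{6}$$
This holds first on $\operatorname{Re}s=n/2$ away from a discrete set, and then as an identity of meromorphic families.

By Lemma 1, $J_\pm$ are admissible at $s_0$. By (1) and (2), so is $S$, and
$$\nu(s_0)=\operatorname{ind}J_--\operatorname{ind}J_+=m(n-s_0)-m(s_0).\qquad∎$$

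## 5. The exceptional points: proof of Theorem B

Let $g$ be even. Changing the defining function multiplies $S$ on each side by a holomorphically invertible family, which does not change its index. So we may assume $g=x^{-2}(dx^2+h_{x^2})$ in the collar. Then
$$x^{-s}P_sx^s=x\partial_x(n-2s-x\partial_x)+x^2\big(\Delta_{h_{x^2}}+\gamma\,(x\partial_x+s)\big),$$
where $\gamma$ is a smooth function of $x^2$ and of the point of $M$. The recursion (3) now gives $p_j=0$ for odd $j$, and
$$p_{2k}(s)=\frac{\Delta_{h_0}^k+\text{terms of lower order}}{\prod_{i=1}^k2i\,(2s-n+2i)},$$
with numerator polynomial in $s$. Following [GrZ, Proposition 3.5], up to sign, put
$$L_k=\operatorname{Res}_{s=n/2-k}\,p_{2k}(s).$$
Its leading part is a nonzero multiple of $\Delta_{h_0}^k$. It is therefore elliptic, with $\dim\operatorname{coker}L_k=\dim\ker L_k$ on $\mathcal B$.

The $p_j$ have only simple poles, all in $n/2-\mathbb N$. The series in Lemma 2 converges uniformly on a small circle about each excluded point. By the maximum principle, $x^{-s}\Phi(s)$ also has only simple poles, all in $n/2-\mathbb N$. Since (MM) now holds on $\mathbb C$, the families $T$, $J_\pm$ and their inverses are meromorphic on $\mathbb C$.

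If $s_0\notin n/2-\mathbb N$, then $x^{-s}\Phi(s)$ is holomorphic at $s_0$, and the gamma factor in $S_r$ is holomorphic and nonzero there. The proofs of Lemma 3(b) and Theorem A apply unchanged.

Now let $s_0=n/2-k$. The gamma factor has a simple pole, so we must compute $\operatorname{ind}(S/z)$.

**Removing the pole of $\Phi$.** The function $(\operatorname{Res}_{s_0}\Phi)b$ lies in $x^{n-s_0}C^\infty(\overline X)$ and has leading coefficient $L_kb$. Moreover, $P_{s_0}$ maps it into $\mathcal D$. Lemma 2, applied at $n-s_0$, gives
$$\operatorname{Res}_{s_0}\Phi=\Phi(n-s_0)L_k+W,\qquad W:\mathcal B\to\mathcal D.$$
Put
$$\Psi(s)=\Phi(s)-z^{-1}\big(\Phi(n-s)L_k+W\big).$$
The residues cancel, so $\Psi:\mathcal B\to C^\infty(X)$ and $P_s\Psi:\mathcal B\to\mathcal D$ are holomorphic at $s_0$. On a small circle about $s_0$ we have $x^{-s}\Psi(s)b=b+O(x)$ uniformly. By the maximum principle, this also holds at $s_0$.

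The meromorphically invertible substitution
$$C(s)(a,b,w)=(a-z^{-1}L_kb,\ b,\ w-z^{-1}Wb)$$
turns (5) into
$$\tilde u=\Phi(n-s)a+\Psi(s)b+w.$$
The family $(a,b,w)\mapsto\tilde u$ is holomorphic. It is injective at $s_0$: if $\tilde u=0$, the coefficient of $x^{s_0}$ gives $b=0$, that of $x^{n-s_0}$ then gives $a=0$, and so $w=0$.

**Counting.** Set $\tilde J_+=\operatorname{diag}(z,I)\,J_+C$ and $\tilde J_-=J_-C$. Explicitly,
$$\tilde J_+(a,b,w)=(za-L_kb,\ P_s\tilde u),\qquad\tilde J_-(a,b,w)=(b,\ P_s\tilde u).$$
These families are holomorphic with meromorphic inverses, and (6) becomes
$$\tilde J_-\tilde J_+^{-1}=\begin{pmatrix}S/z&*\\0&I\end{pmatrix}.$$
As before, $\tilde J_-$ is triangular with diagonal entries $I$ and $T(n-s)$. Hence $d(\tilde J_-)=m(n-s_0)$.

Let $\mathcal I\subset\mathcal O(\mathcal B)\oplus\mathcal O(\mathcal D)$ be the range of $\tilde J_+$ on holomorphic germs. Its codimension is the codimension of its projection to the first summand, plus the codimension of its intersection with the second.

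- The projection is $z\mathcal O(\mathcal B)+L_k\mathcal O(\mathcal B)$. Its codimension is $\dim\operatorname{coker}L_k=\dim\ker L_k$.
- The intersection consists of those $f$ for which the triple $\tilde J_+^{-1}(0,f)$ is holomorphic. By (4), this triple has $\tilde u=Rf$. By injectivity at $s_0$, the triple is holomorphic exactly when $Rf$ is. So the intersection is $\mathcal K$, which has codimension $m(s_0)$ by Lemma 3(a).

Thus $d(\tilde J_+)=m(s_0)+\dim\ker L_k$. Lemma 1, (1) and (2) give
$$\operatorname{ind}(S/z)=m(n-s_0)-m(s_0)-\dim\ker L_k.\qquad∎$$

**Constant curvature near infinity.** Such metrics are even. Indeed, in the geodesic normal form $g=x^{-2}(dx^2+h(x))$, the coordinate fields of $M$ are Jacobi fields along the $x$-curves. In curvature $-1$ they have the form $x^{-1}V_0+xV_1$ with $V_0,V_1$ parallel, so $h(x)$ is a polynomial in $x^2$.

Theorem B therefore proves the formula of [BP, Theorem 1.2], in every dimension and without its eigenvalue restriction, except at the points $n/2-k$ with $\ker L_k\ne0$. At those points Guillarmou's correction is necessary, even when $\dim X$ is even. For example, take $\overline X=[0,1]\times\mathbb T^n$ with $g=x^{-2}(dx^2+|dy|^2)$ near both ends. Then $L_k$ is a multiple of the $k$th power of the flat Laplacian, and $\dim\ker L_k=2$ for every $k$.

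## References

Where an arXiv number is given, theorem numbers refer to the arXiv version.

[BGHN] J. Behrndt, F. Gesztesy, H. Holden, R. Nichols, *Dirichlet-to-Neumann maps, abstract Weyl–Titchmarsh M-functions, and a generalized index of unbounded meromorphic operator-valued functions*, arXiv:1603.07089.

[BP] D. Borthwick, P. Perry, *Scattering poles for asymptotically hyperbolic manifolds*, arXiv:math/9903118, version dated May 25, 1999; Trans. Amer. Math. Soc. 354 (2002).

[G1] C. Guillarmou, *Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds*, Duke Math. J. 129 (2005); arXiv:math/0311424.

[G2] C. Guillarmou, *Resonances and scattering poles on asymptotically hyperbolic manifolds*, Math. Res. Lett. 12 (2005); arXiv:math/0403545.

[GHN] F. Gesztesy, H. Holden, R. Nichols, *On factorizations of analytic operator-valued functions and eigenvalue multiplicity questions*, arXiv:1405.4910.

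[GN] C. Guillarmou, F. Naud, *Wave 0-trace and length spectrum on convex co-compact hyperbolic manifolds*, Comm. Anal. Geom. 14 (2006); arXiv:math/0606223.

[GrZ] C. R. Graham, M. Zworski, *Scattering matrix in conformal geometry*, Invent. Math. 152 (2003); arXiv:math/0109089.

[GS] I. C. Gohberg, E. I. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR-Sb. 13 (1971).

[GuZ] L. Guillopé, M. Zworski, *Scattering asymptotics for Riemann surfaces*, Ann. of Math. 145 (1997).

[JS] M. Joshi, A. Sá Barreto, *Inverse scattering on asymptotically hyperbolic manifolds*, Acta Math. 184 (2000).

[MM] R. Mazzeo, R. Melrose, *Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature*, J. Funct. Anal. 75 (1987).

[N] L. Nedelec, *Multiplicity of resonances in black box scattering*, Canad. Math. Bull. 47 (2004).

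[Z] M. Zworski, *Resonances for asymptotically hyperbolic manifolds: Vasy's method revisited*, J. Spectr. Theory 6 (2016); arXiv:1511.03352.
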